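\documentclass[12pt]{amsart}
\usepackage{geometry,enumitem,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Dual Attainment for Optimal Skorokhod Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the existence of dual optimizers for optimal Skorokhod embeddings in any dimension. For Lagrangian costs, Ghoussoub, Kim and Palmer proved existence for bounded Lagrangians, $L^2$ marginals and bounded convex domains. We prove it for arbitrary marginals on any bounded domain, whenever the primal value is finite and $0\le L(t,x)\le Ce^{\lambda t}$, where $\lambda$ is the principal Dirichlet eigenvalue. The value function remains in Sobolev class, and the statement fails on every bounded domain for every larger exponent. On the whole space, we prove attainment in a relaxed dual problem for all continuous path-dependent costs whose running maximum is integrable along each embedding. No submartingale, irreducibility or support condition is needed there.
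\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\mu,\nu$ be probability measures on $\R^d$, and let $B$ be a Brownian motion with $B_0\sim\mu$. An \emph{embedding} of $\nu$ is a possibly randomized stopping time $\tau$ with $\E[\tau]<\infty$ and $B_\tau\sim\nu$. We write $\cT(\mu,\nu)$ for the set of embeddings, and $\cT_O(\mu,\nu)$ for those that do not exceed the exit time $\tau_O=\inf\{t\ge0;\ B_t\notin O\}$ from an open set $O$. For a Lagrangian $L\ge0$, the optimal embedding problem is
\begin{equation}\label{eq:primal}
\cP_0(\mu,\nu):=\inf\Big\{\E\Big[\int_0^\tau L(t,B_t)\,dt\Big];\ \tau\in\cT_O(\mu,\nu)\Big\}.
\end{equation}

Beiglb\"ock, Cox and Huesmann \cite{BCH} established a Kantorovich duality for problems of this kind. A dual \emph{optimizer} is harder to obtain. It is valuable because it turns \eqref{eq:primal} into an optimal stopping problem with no constraint on the law of $B_\tau$.

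In general dimension, Ghoussoub, Kim and Palmer \cite[Theorem 1.1]{GKP1} found one when $O$ is bounded and convex, $\mu,\nu$ have $L^2$ densities with compact support in $O$, and $L$ is continuous and bounded. They went on to treat costs $c(B_0,B_\tau)$ with $0\le\Delta_yc\le D$ in \cite{GKP2}. In \cite{GKP3} they treated submartingale costs with drift at most $D$, for symmetric processes with a Poincar\'e inequality and $\mu$ of finite energy. The constant $D$ is what gives compactness in these works. It excludes even $L(t,x)=t$, the cost that Root's embedding minimizes \cite{Rost76}. For $d=1$ and $\mu=\delta_0$, Beiglb\"ock, Nutz and Stebegg \cite{BNS} proved attainment in a relaxed dual problem for all Borel costs that are bounded above, and Cox and Wang \cite{CW} gave explicit one-dimensional potentials for Root's embedding.

We determine the exponential growth rate up to which the theorem of \cite{GKP1} extends, for arbitrary marginals and bounded domains. We then prove a relaxed attainment theorem on $\R^d$ for general continuous costs.

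\subsection{The dual problem}
We write $\nu(f)=\int f\,d\nu$, $J(t)=J(t,\cdot)$ and $\int_t^\sigma L=\int_t^\sigma L(s,B_s)\,ds$. Under $\E^{t,x}$ the motion starts from $x$ at time $t$. Stopping times may be randomized unless we say otherwise.

Consider Borel functions $\psi:\overline O\to[-\infty,\infty)$ and $J:\R^+\times\overline O\to\R$, bounded above, with $\psi\in L^1(\nu)$ and $J(0)\in L^1(\mu)$. The pair is \emph{admissible} if $J(t,x)\ge\psi(x)$ and
\begin{equation}\label{eq:super}
J(t,x)\ge\E^{t,x}\Big[J(\sigma,B_\sigma)-\int_t^\sigma L\Big]
\end{equation}
for all $(t,x)$ and all stopping times $t\le\sigma\le\tau_O$. This is the pointwise probabilistic form of the inequality $\min\{J-\psi,\ L-\partial_tJ-\frac12\Delta J\}\ge0$ used in \cite{GKP1}. Put
\[
\cD_1(\mu,\nu):=\sup\big\{\nu(\psi)-\mu(J(0));\ (\psi,J)\text{ admissible}\big\}.
\]
Applying \eqref{eq:super} to an embedding gives $\cD_1\le\cP_0$. Every admissible $J$ lies above the value function
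\begin{equation}\label{eq:value}
J_\psi(t,x):=\sup_{t\le\sigma\le\tau_O}\E^{t,x}\Big[\psi(B_\sigma)-\int_t^\sigma L\Big].
\end{equation}
We measure its regularity in the space $\cX_\beta$ of \cite{GKP1}, with norm
\[
\|J\|_{\cX_\beta}^2=\int_0^\infty e^{-2\beta t}\Big[\|J(t)\|_{H_0^1(O)}^2+\|\partial_tJ(t)\|_{H^{-1}(O)}^2\Big]dt.
\]
The Eulerian variables of an embedding $\tau$ are the law $\rho$ of $(\tau,B_\tau)$ and, for $t>0$, the density $\eta(t)$ of $\PP(B_t\in\cdot\,,\ \tau>t)$.

\subsection{Attainment up to the critical rate}
Let $\lambda$ be the smallest Dirichlet eigenvalue of $-\frac12\Delta$ on $O$. Our hypotheses are the following.
\begin{enumerate}[leftmargin=3.5em]
\item[\textbf{(S0)}] $O$ is bounded, open and connected, and $\mu,\nu$ are probability measures on $\overline O$.
\item[\textbf{(S1)}] $\cP_0(\mu,\nu)<\infty$.
\item[\textbf{(H0)}] $L$ is Borel, and $0\le L(t,x)\le Ce^{\gamma t}$ for some $\gamma\in[0,\lambda]$.
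\end{enumerate}
When $\gamma<\lambda$, condition (S1) only says that $\cT_O(\mu,\nu)\neq\emptyset$.

\begin{theorem}\label{thm:main}
Assume {\normalfont(S0), (S1)} and {\normalfont(H0)}.
\begin{enumerate}
\item $\cD_1(\mu,\nu)=\cP_0(\mu,\nu)$, and $\cD_1$ is attained at a pair $(\psi,J)$ with $J=J_\psi$. Both functions vanish on $\partial O$, we have $-C'e^{\gamma t}\le J\le0$, and $J\in\cX_\beta$ for every $\beta>\gamma$.
\item $\cP_0$ is attained. An embedding $\tau\in\cT_O(\mu,\nu)$ is optimal if and only if $J(\tau,B_\tau)=\psi(B_\tau)$ a.s.\ and $J(t,B_t)-\int_0^tL$, stopped at $\tau$, is a uniformly integrable martingale. In that case $J=\psi$ holds $\rho$-a.e., and
\begin{equation}\label{eq:slack}
\int_a^b\big\langle L-\partial_tJ-\tfrac12\Delta J,\ \eta\big\rangle_{H^{-1},H^1_0}\,dt=0\qquad(0<a<b<\infty).
\end{equation}
\item If $\gamma=0$, then $\psi$ is bounded and agrees outside a polar set with a function in $H_0^1(O)$ that is lower semicontinuous in $O$. If also $\nu$ charges no polar set, then $\psi$ can be taken equal to this function.
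\end{enumerate}
\end{theorem}

Part (3) does not extend to polynomially growing $L$; see Remark \ref{rem:unbounded}. The range of $\gamma$ in (H0) is exact.

\begin{theorem}\label{thm:sharp}
For every bounded connected open set $O\subset\R^d$ and every $\gamma>\lambda$, there are probability measures $\mu,\nu$ on $\overline O$ and a smooth Lagrangian $0\le L\le Ce^{\gamma t}$, nondecreasing in time, such that $\cD_1(\mu,\nu)=\cP_0(\mu,\nu)<\infty$ but $\cD_1$ is not attained. Moreover, no pair $(\psi,m)$ achieves the value $\cP_0$ in the relaxed problem \eqref{eq:relaxed} below.
\end{theorem}

\subsection{General costs on the whole space}
Now let $\mu,\nu$ be probability measures on $\R^d$ with $\cT(\mu,\nu)\neq\emptyset$. Let $S$ be a continuous process with $S_0=0$, adapted to the augmented filtration of $B$. Set
\[
\cP_S(\mu,\nu):=\inf_{\tau\in\cT(\mu,\nu)}\E[S_\tau],\qquad \bar S_t:=\sup_{s\le t}|S_s|.
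\]
Any part of $\nu$ that sits on a polar set is a part of $\mu$ which every embedding stops at time $0$. Removing it from both measures gives an equivalent problem. In this setting we therefore \emph{normalize $\nu$ to charge no polar set}.

Theorem \ref{thm:sharp} shows that one embedding of finite cost is not enough for attainment. We require that all of them have finite cost:
\begin{enumerate}[leftmargin=3.5em]
\item[\textbf{(H1)}] $\E[\bar S_\tau]<\infty$ for every $\tau\in\cT(\mu,\nu)$.
\end{enumerate}
By the Doob and Burkholder--Davis--Gundy inequalities, (H1) holds for every Borel Lagrangian with $|L|\le C(1+t^p+|x|^{2p})$, $p\ge0$, if $\nu$ has a moment of order $2p+2$. It always holds for $S_t=\pm|B_t-B_0|$.

The dual problem has to be relaxed, as is already the case on the line \cite{BNT,BNS}; see also Remark \ref{rem:null}. All embeddings have the same occupation density $u$, the integrable solution of $\frac12\Delta u=\nu-\mu$. Taking its quasi-continuous version, we shall see that they all stop no later than
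\[
\zeta:=\inf\{t>0;\ u(B_t)=0\}.
\]
In particular, a time-independent Lagrangian gives all embeddings the same cost. We admit such Lagrangians as dual variables and allow them to be measures.

Precisely, a \emph{null cost} is a pair $m=(m_1,m_2)$ of positive $\sigma$-finite measures that charge no polar set and satisfy $m_i(u)<\infty$. Let $A^{m_i}$ be the additive functional of $m_i$, which is $\int_0^tf(B_s)ds$ when $m_i=f\,dx$. Write $A^m=A^{m_1}-A^{m_2}$ and $m(u)=m_1(u)-m_2(u)$. Then $\E[A^m_\tau]=m(u)$ for all embeddings. Let $\mathcal R_m$ be the set of finite stopping times $\sigma\le\zeta$ for which $\bar S_\sigma$, $A^{m_1}_\sigma$ and $A^{m_2}_\sigma$ are integrable. Under (H1) it contains all embeddings. It also contains all $\sigma\le\zeta_k$, for a sequence $\zeta_k\uparrow\zeta$ that depends only on $\mu$ and $\nu$.

\begin{theorem}\label{thm:general}
Under {\normalfont(H1)}, the value $\cP_S(\mu,\nu)$ is finite and attained, and
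\begin{equation}\label{eq:relaxed}
\cP_S(\mu,\nu)=\max_{\psi,m}\Big\{\nu(\psi)+m(u)-\sup_{\sigma\in\mathcal R_m}\E\big[\psi(B_\sigma)+A^m_\sigma-S_\sigma\big]\Big\},
\end{equation}
where $\psi:\R^d\to[-\infty,0]$ is Borel and $\nu$-integrable, and $m$ is a null cost. Given a maximizer $(\psi,m)$, an embedding is optimal if and only if it attains the inner supremum.
\end{theorem}

Unlike the result of \cite{BNS}, this allows any dimension, any initial law, and costs that are unbounded in both directions. It does not cover the discontinuous cost processes that \cite{BNS} treats on the line.

\subsection{Methods and outline}
Sections \ref{sec:estimates} and \ref{sec:attainment} prove Theorem \ref{thm:main}. The normalization of $\psi$ by superharmonic and $D$-superharmonic envelopes comes from \cite{GKP1,GKP3}. The use of Koml\'os' lemma for dual attainment is standard; see \cite{BNT,BNS,BPRS}. The new ingredient is a stopping rule of finite cost that uses only a small fraction of $\nu$ inside $O$. It takes the place of the bound on $L$.

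Section \ref{sec:general} proves Theorem \ref{thm:general} by treating the occupation density as a second constraint. Null costs play the part of the concave moderators of \cite{BNT}. The idea of localizing by stopping times that can be completed to embeddings appears in \cite{BNS}. Section \ref{sec:examples} contains the examples. Appendix \ref{sec:appendix} states the classical facts (A1)--(A4) that we use, and proves two auxiliary lemmas.

\section{Duality and A Priori Estimates}\label{sec:estimates}

In this section and the next we assume (S0), (S1) and (H0). If $\mu=\nu$, then $\tau=0$ is the only embedding and Theorem \ref{thm:main} holds with $\psi=J=0$. So let $\mu\ne\nu$.

Let $P_s$ be the heat semigroup killed outside $O$, with kernel $p_s$. Let $\varphi>0$ be its normalized ground state, which is bounded, and let $\lambda_2>\lambda$ be the second eigenvalue. The eigenfunction expansion and the bound $p_1(x,x)\le(2\pi)^{-d/2}$ give
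\begin{equation}\label{eq:kernel}
|p_s(x,y)-e^{-\lambda s}\varphi(x)\varphi(y)|\le Ce^{-\lambda_2s}\qquad(s\ge1,\ x,y\in O).
\end{equation}

\subsection{Stopping with a small part of the target}

\begin{lemma}\label{lem:rescue}
There is a measure $0\le\kappa\le\nu$ on $O$, charging no polar set, with the following property. For each $\theta>0$ there is $C_\theta$ such that from every $(t,x)$ some stopping time $t\le r\le\tau_O$ satisfies
\[
\PP^{t,x}(B_r\in\cdot\,)|_O\le\theta\kappa,\qquad \E^{t,x}\Big[\int_t^rL\Big]\le C_\theta e^{\gamma t}.
\]
It is a function of the path and of one independent exponential variable.
\end{lemma}

\begin{proof}
Put $w(t,x)=\E^{t,x}[\int_t^{\tau_O}L]$. If $w\le Ce^{\gamma t}$, we can take $\kappa=0$ and $r=\tau_O$. By \eqref{eq:kernel} this covers $\gamma<\lambda$. Let $\gamma=\lambda$.

Suppose first that $\nu|_O$ is carried by a polar set. Then an embedding $\tau$ of finite cost takes only the values $0$ and $\tau_O$. Since $\mu\ne\nu$, we have $\PP(\tau>0)>0$, so $w(0,x_0)<\infty$ for some $x_0\in O$. By \eqref{eq:kernel},
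\[
I:=\int_1^\infty\!\!\int_Oe^{-\lambda s}L(s,y)\varphi(y)\,dy\,ds<\infty.
\]
A second use of \eqref{eq:kernel} gives $w(t,x)\le(C+I\varphi(x))e^{\lambda t}$, as required.

Otherwise, (A4) gives a nonzero $\kappa\le\nu$ with compact support in $O$ and bounded potential. Let $\mathbf e$ be an independent standard exponential variable, let $T\ge1$, and set
\[
r=\tau_O\wedge\inf\{s\ge t+T;\ A^\kappa_s-A^\kappa_{t+T}>\mathbf e\}.
\]
For Borel $f\ge0$,
\[
\E^{t,x}[f(B_r);\,r<\tau_O]\le\int_T^\infty\!\!\int p_s(x,y)f(y)\,\kappa(dy)\,ds\le Ce^{-\lambda T}\kappa(f).
\]
This is at most $\theta\kappa(f)$ for large $T$. The semigroup killed by $A^\kappa$ and on leaving $O$ has $L^2$ norm $e^{-\lambda_\kappa s}$, where
\[
\lambda_\kappa=\min\Big\{\tfrac12\|\nabla f\|_2^2+\kappa(f^2);\ f\in H^1_0(O),\ \|f\|_2=1\Big\}.
\]
The minimum exists by Rellich's theorem. If $\lambda_\kappa=\lambda$, then the minimizer is $\pm\varphi$ and $\kappa(\varphi^2)=0$, which is impossible. Hence $\PP^{t,x}(r>t+T+s)\le Ce^{-\lambda_\kappa s}$ with $\lambda_\kappa>\lambda$, and the cost bound follows.
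\end{proof}

\subsection{Normalized potentials}
Let $\cK$ be the class of bounded Borel functions $\psi$ on $\overline O$ for which $s\mapsto\psi(B_{s\wedge\tau_O})$ is a.s.\ continuous from every starting point. Let
\[
\cK_0=\{\psi\in\cK;\ \psi\le0,\ \psi=0\text{ on }\partial O\}.
\]
For $\psi\in\cK$ and a bounded Borel Lagrangian $\ell\ge0$, let $J_{\psi,\ell}$ be the value function \eqref{eq:value} with $\ell$ in place of $L$. Fact (A2) applies to it. In particular, $(\psi,J_{\psi,\ell})$ is admissible if $\ell\le L$. When $\ell$ is a constant $D$, the value function does not depend on $t$ and belongs to $\cK$. We denote it by $R_D\psi$.

\begin{lemma}\label{lem:duality}
$\cP_0$ is attained, and
\[
\cP_0=\cD_1=\sup\big\{\nu(\psi)-\mu(J_{\psi,\ell}(0));\ \psi\in\cK_0,\ 0\le\ell\le L,\ \ell\text{ bounded}\big\}.
\]
This does not require the growth bound in {\normalfont(H0)}.
\end{lemma}

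\begin{proof}
For $\sigma\le\tau_O$, $\psi\in C(\overline O)$ and bounded $0\le\ell\le L$, consider
\[
\nu(\psi)+\E\Big[\int_0^\sigma\ell-\psi(B_\sigma)\Big].
\]
This is affine in $(\psi,\ell)$. By (A1) it is affine and continuous in $\sigma$, which ranges over a compact convex set. Its supremum over $(\psi,\ell)$ is the cost of $\sigma$ if $B_\sigma\sim\nu$, and $+\infty$ otherwise. So $\cP_0$ is attained, and the minimax theorem gives the formula with $C(\overline O)$ in place of $\cK_0$.

Given $\psi\in C(\overline O)$, let $\phi=R_0\psi$ and $\tilde\psi=\psi-\phi\in\cK_0$. Let $T\le\tau_O$ be the first time that $\tilde\psi(B)=0$. As $\tilde\psi\le0\le\ell$, only times $\sigma\le T$ matter in the definition of $J_{\tilde\psi,\ell}$. For these, $\E^{0,x}[\phi(B_\sigma)]=\phi(x)$ by (A2). Hence $J_{\tilde\psi,\ell}(0)\le J_{\psi,\ell}(0)-\phi$. Also $\nu(\phi)\le\mu(\phi)$, because an embedding exists. Thus replacing $\psi$ by $\tilde\psi$ does not lower the dual value.
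\end{proof}

\subsection{Estimates on the value function}
Although $\psi$ will not be bounded in $H_0^1$, on each finite time interval it can be replaced by an obstacle that is.

\begin{lemma}\label{lem:estimates}
Fix $M$. There are constants $D_k=Ce^{\gamma k}$, $k\ge1$, and $C_\beta$, $\beta>\gamma$, such that the following holds. If $\psi\in\cK_0$, $\kappa(|\psi|)\le M$, and $0\le\ell\le L$ is bounded, then $J=J_{\psi,\ell}$ and $\chi=R_{D_k}\psi$ satisfy
\begin{gather}
-Ce^{\gamma t}\le J(t)\le0,\qquad \psi\le\chi\le J(t)\quad\text{for }t\le k,\label{eq:sandwich}\\
-D_kh\le J(t)-P_hJ(t+h)\le\chi-P_h\chi+D_kh\quad\text{for }t+h\le k,\label{eq:LS}
\end{gather}
and $\|J\|_{\cX_\beta}\le C_\beta$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:rescue} with $\theta=1$ gives $J\ge-M-C_1e^{\gamma t}$. We can therefore choose $D=D_k$ at least as large as $\sup L+\sup|J|$, with suprema over $[0,k+1]\times\overline O$.

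Let $t\le k$, $t\le\sigma\le\tau_O$ and $\sigma'=\sigma\wedge(t+1)$. Then
\[
J(\sigma',B_{\sigma'})-\int_t^{\sigma'}\ell\ \ge\ \psi(B_\sigma)-D(\sigma-t).
\]
This is clear if $\sigma\le t+1$. Otherwise the left side is at least $-D$ and the right side is at most $-D$. Taking expectations gives $J(t)\ge\chi$, and \eqref{eq:sandwich} follows.

The lower bound in \eqref{eq:LS} is the supermartingale property, and it holds for $t+h\le k+1$. For the upper bound, put $w=J-\chi$. Let $T$ be the first time after $t$ at which $J=\psi$, and let $T'=T\wedge(t+h)$. By \eqref{eq:sandwich}, $w\ge0$ up to time $k$, and $w(T,B_T)=0$ if $T\le k$. Now $J(s,B_s)-\int_t^s\ell$ is a martingale up to $T$, while $\chi(B_s)-Ds$ is a supermartingale. Hence
\[
w(t,x)\le\E^{t,x}[w(T',B_{T'})]+Dh\le P_hw(t+h)(x)+Dh,
\]
which is the upper bound.

We have $0\le-\chi\le D\sup_x\E^{0,x}[\tau_O]$ and $-\chi\le P_h(-\chi)+Dh$. Lemma \ref{lem:energy}, applied to $-\chi$ and to $-J$, now bounds $\chi$ in $H_0^1$ and $J$ in $L^2(k-1,k;H^1_0)$ by $CD$. Dividing \eqref{eq:LS} by $h$ and letting $h\to0$ gives an inequality of Lewy--Stampacchia type,
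\[
0\le f:=D-\partial_tJ-\tfrac12\Delta J\le 2D-\tfrac12\Delta\chi,
\]
in distributions on $(k-1,k)\times O$. For a test function $v$ on this set,
\[
|\langle f,v\rangle|\le\langle2D-\tfrac12\Delta\chi,|v|\rangle\le CD\|v\|_{L^2(k-1,k;H^1_0)}.
\]
So $\partial_tJ$ is bounded by $CD_k$ in $L^2(k-1,k;H^{-1})$. Summing the squares over $k$ with weights $e^{-2\beta k}$ finishes the proof.
\end{proof}

At the critical rate $\int_0^{\tau_O}L$ need not be integrable, so passing to the limit in \eqref{eq:super} needs an argument.

\begin{lemma}\label{lem:closure}
Let $(\psi_n,\ell_n)$ satisfy the hypotheses of Lemma \ref{lem:estimates} with the same $M$, and let $J_n=J_{\psi_n,\ell_n}$. Then $J=\liminf_nJ_n$ satisfies \eqref{eq:super}.
\end{lemma}

\begin{proof}
Fix $(t,x)$, $\sigma$ and $\eps,\theta>0$. Take $r$ from Lemma \ref{lem:rescue}, on the same probability space as $\sigma$. Since $J$ is finite, the events
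\[
H_n=\{J_n(\sigma,B_\sigma)\ge J(\sigma,B_\sigma)-\eps\}\in\mathcal F_\sigma
\]
have probability tending to one. Let $\sigma_n$ be the stopping time equal to $\sigma\wedge r$ on $H_n$ and to $r$ elsewhere. As $J\le0$ and $\psi_n\le J_n\le0$,
\[
J_n(\sigma_n,B_{\sigma_n})-\int_t^{\sigma_n}L\ \ge\ J(\sigma,B_\sigma)-\int_t^\sigma L-\eps+\psi_n(B_r)-\one_{H_n^c}\int_t^rL.
\]
The left side has expectation at most $J_n(t,x)$. Moreover $\E^{t,x}[\psi_n(B_r)]\ge-\theta M$, and the last term tends to zero in $L^1$. Let $n\to\infty$, and then $\eps,\theta\to0$.
\end{proof}

\section{Attainment up to the Critical Rate and Verification}\label{sec:attainment}

\subsection{Construction of the optimizer}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (3)]
{\bf Step 1: an optimal pair.} Take a maximizing sequence $(\psi_n,\ell_n)$ in Lemma \ref{lem:duality}, with values at least $-1$. Put $J_n=J_{\psi_n,\ell_n}$. Lemma \ref{lem:rescue} with $\theta=\frac12$ gives $J_n(0)\ge\frac12\nu(\psi_n)-C$. Hence
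\[
-1\le\nu(\psi_n)-\mu(J_n(0))\le\tfrac12\nu(\psi_n)+C,
\]
and $\nu(|\psi_n|)\le M$ for some $M$. By Koml\'os' lemma \cite{Komlos}, the Ces\`aro means of a subsequence converge $\nu$-a.e. Since $J_{\psi,\ell}$ is convex in $(\psi,\ell)$, the corresponding means of the pairs are still maximizing. We may thus assume that $\psi_n$ converges $\nu$-a.e.

With $D_k$ from Lemma \ref{lem:estimates}, define at every point
\[
\chi_k=\liminf_nR_{D_k}\psi_n,\qquad\psi=\inf_k\chi_k,\qquad J^*=\liminf_nJ_n.
\]
The $\chi_k$ decrease in $k$, and \eqref{eq:sandwich} gives $\liminf_n\psi_n\le\psi\le J^*\le0$. Fatou's lemma gives
\[
\nu(\psi)\ge\limsup_n\nu(\psi_n)\ge-M,\qquad\mu(J^*(0))\le\liminf_n\mu(J_n(0)).
\]
For the second inequality we used that the $J_n(0)$ are uniformly bounded. By Lemma \ref{lem:closure} the pair $(\psi,J^*)$ is admissible. Its value is at least $\cP_0$, so it is optimal.

{\bf Step 2: regular versions.} Let $e(x)=\E^{0,x}[\tau_O]$. The functions $R_{D_k}\psi_n+D_ke$ are superharmonic in $O$ and lie between $0$ and $D_ke$. By (A3) there is $\hat\chi_k$, equal to $\chi_k$ outside a polar set, such that $-D_ke\le\hat\chi_k\le\chi_k$ and $\hat\chi_k+D_ke$ is superharmonic.

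Since $e(B_s)\to0$ as $s\uparrow\tau_O$, we have $\hat\chi_k\in\cK_0$. Also $\kappa(|\hat\chi_k|)\le\nu(|\psi|)\le M$. The inequality $\hat\chi_{k+1}\le\hat\chi_k$ holds outside a polar set, hence everywhere by continuity along paths. Put $\hat\psi=\inf_k\hat\chi_k$. Then $\hat\psi\le\psi$, with equality outside a polar set $N$.

{\bf Step 3: the value function.} The functions $\hat J_k=J_{\hat\chi_k,L\wedge k}$ decrease to a limit $\hat J$. By Lemmas \ref{lem:estimates} and \ref{lem:closure}, $\hat J$ satisfies \eqref{eq:super}, the bound $\hat J\ge-Ce^{\gamma t}$, and $\hat J\in\cX_\beta$ for $\beta>\gamma$. The maps
\[
\sigma\mapsto\E^{t,x}\Big[\hat\chi_k(B_\sigma)-\int_t^\sigma L\wedge k\Big]
\]
are continuous on a compact set and decrease in $k$. Their maxima therefore converge to the maximum of their limit. This says that $\hat J=J_{\hat\psi}$.

The set $N$ is not visited after the initial time. Splitting a stopping time according to the event $\{\sigma=t\}$, we find that
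\[
J_\psi(t,x)=\max\{\psi(x),\hat J(t,x)\},
\]
and that this function satisfies \eqref{eq:super}. It equals $\hat J$ for $x\notin N$, so it lies in $\cX_\beta$. As $J_\psi\le J^*$, the pair $(\psi,J_\psi)$ is optimal. This proves (1).

If $\gamma=0$, then $D_k$ does not depend on $k$. So $\psi=\chi_1$ is bounded, and $\hat\psi=\hat\chi_1$ is lower semicontinuous in $O$. It lies in $H^1_0(O)$ by Lemma \ref{lem:energy}. If $\nu(N)=0$, then $(\hat\psi,\hat J)$ is optimal as well. This proves (3).
\end{proof}

\begin{remark}
The growth bound was used only for Lemma \ref{lem:rescue} and for the size of $D_k$. If $\nu\ge c\,dx$ on $O$ for some $c>0$, we can instead take $\kappa=c\,dx$ and $r=(t+T)\wedge\tau_O$. The same proof then gives attainment for every $L\ge0$ that is bounded on bounded time intervals, whatever its growth.
\end{remark}

\subsection{Complementary slackness}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (2)]
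Primal attainment is part of Lemma \ref{lem:duality}. Let $G_t=J(t,B_t)-\int_0^tL$, stopped at $\tau_O$. Conditioning in \eqref{eq:super} gives $\E[G_{\sigma'}|\mathcal F_\sigma]\le G_\sigma$ for all stopping times $\sigma\le\sigma'$. For an embedding $\tau$ of finite cost,
\[
\E\Big[\int_0^\tau L\Big]-\cP_0=\E\big[J(\tau,B_\tau)-\psi(B_\tau)\big]+\E[G_0-G_\tau].
\]
Both terms on the right are nonnegative. The second vanishes exactly when $G_{t\wedge\tau}=\E[G_\tau|\mathcal F_t]$ for all $t$. This proves the characterization of optimal embeddings.

Let $\tau$ be optimal. We have $\eta(t+h)\le P_h\eta(t)$, and $\eta$ is bounded away from $t=0$. Lemma \ref{lem:energy}, with time reversed, gives $\eta\in L^2(a,b;H^1_0)$. Put $\xi=L-\partial_tJ-\frac12\Delta J$. By Duhamel's formula,
\[
\xi_h(t):=\frac1h\Big[J(t)-P_hJ(t+h)+\int_0^hP_sL(t+s)\,ds\Big]=\frac1h\int_0^hP_s\xi(t+s)\,ds
\]
for a.e.\ $t$. Hence $0\le\xi_h\to\xi$ in $L^2(a,b;H^{-1})$.

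Fix $k\ge b+1$. The functions $R_{D_k}\hat\chi_j$ decrease in $j$ to some $\chi$, and \eqref{eq:LS} passes to the limit for $\hat J$ and $\chi$. By (A3), $\chi$ agrees outside a polar set with a member of $\cK_0$. Thus
\[
\omega_h:=\sup_{0<s\le h}|\chi-P_s\chi|+2D_kh\longrightarrow0
\]
boundedly, outside a polar set. Using first the martingale property up to $\tau$ and then the Markov property at $\tau$, we get for $t\in[a,b]$ and $h\le1$
\begin{align*}
h\langle\xi_h(t),\eta(t)\rangle&=\E[G_t-G_{t+h};\,\tau>t]=\E[G_\tau-G_{t+h};\,t<\tau<t+h]\\
&\le\E[\omega_h(B_\tau);\,t<\tau<t+h].
\end{align*}
Therefore $\int_a^b\langle\xi_h,\eta\rangle\,dt\le\E[\omega_h(B_\tau);\,\tau>0]\to0$, which is \eqref{eq:slack}.
\end{proof}

\section{Attainment for Path-Dependent Costs}\label{sec:general}

In this section we prove Theorem \ref{thm:general}. Recall that $\nu$ charges no polar set. We assume $\mu\neq\nu$, since otherwise $\zeta=0$ and there is nothing to prove. We write q.e.\ for ``outside a polar set'', and $\cG=(1-\frac12\Delta)^{-1}$.

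\subsection{Occupation densities and localization}
Call a real Borel function $v$ \emph{quasi-continuous} if $v(B_t)$ is a.s.\ continuous on $(0,\infty)$ from every starting point, and on $[0,\infty)$ from q.e.\ starting point. These functions form a vector lattice. An inequality between two of them that holds a.e.\ holds q.e.

Let $\sigma$ have finite mean, and let $\nu_\sigma$ be the law of $B_\sigma$. Define $u_\sigma\in L^1$ by $\E[\int_0^\sigma f(B_t)dt]=\int fu_\sigma\,dx$. It\^o's formula gives $\frac12\Delta u_\sigma=\nu_\sigma-\mu$, that is,
\begin{equation}\label{eq:usigma}
u_\sigma=\cG(\mu+u_\sigma dx)-\cG\nu_\sigma.
\end{equation}
The right side defines $u_\sigma$ q.e.\ as a quasi-continuous function, and we always use this version. An integrable harmonic function on $\R^d$ vanishes, so all embeddings have the same density $u$.

For every $\sigma$-finite measure $m\ge0$ that charges no polar set,
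\begin{equation}\label{eq:revuz}
\E[A^m_\sigma]=m(u_\sigma).
\end{equation}
Indeed, by (A4) we may assume that $m$ is finite and $h=\cG m$ is bounded. Then $h(B_t)+A^m_t-\int_0^th(B_s)ds$ is a martingale. Optional stopping, the symmetry of $\cG$ and \eqref{eq:usigma} give \eqref{eq:revuz}.

Apply \eqref{eq:revuz} to the equilibrium measures of compact subsets of $E\cap\{u_\sigma>0\}$, for a Borel set $E$. This shows:
\begin{equation}\label{eq:vanish}
\text{if $E$ is a.s.\ not visited during $(0,\sigma)$, then $u_\sigma=0$ q.e.\ on $E$.}
\end{equation}
Let $\cC$ be the class of stopping times of finite mean with $u_\sigma\le Cu$ for some $C$. It is stable under taking smaller stopping times and under finite maxima.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=\normalfont(\alph*)]
\item Every $\sigma\in\cC$ satisfies $\sigma\le\zeta$.
\item Let $\sigma$ have finite mean and let $\eps>0$. Let $v_n\ge0$ be quasi-continuous and increasing in $n$, with $\sup_nv_n\ge u_\sigma$ q.e.\ on $\{u>0\}$. Set
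\[
E_n=\{u_\sigma\ge(1+\eps)u+v_n\},\qquad T_n=\inf\{t>0;\ B_t\in E_n\}.
\]
Then $u_{\sigma\wedge T_n}\le(1+\eps)u+v_n$, and $\lim_nT_n\ge\zeta$ a.s.
\item There are nonrandomized $\zeta_k\in\cC$ with $\zeta_k\uparrow\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K\subset\{u=0\}$ be compact, with hitting time $T_K$ and equilibrium measure $m$. Put $\varrho=\inf\{t;\ A^m_t>0\}$, so that $\varrho\ge T_K$. We have
\[
\E[e^{-T_K}]=\mu(\cG m)=\E[e^{-\varrho}\cG m(B_\varrho)]\le\E[e^{-\varrho}],
\]
and hence $\varrho=T_K$. By \eqref{eq:revuz}, $A^m_\sigma=0$, so $\sigma\le T_K$. By (A3), $\zeta$ is a decreasing limit of such hitting times.

(b) By \eqref{eq:vanish}, $u_{\sigma\wedge T_n}$ vanishes q.e.\ on $E_n$. Elsewhere it is at most $u_\sigma$. This gives the first assertion.

For the second, choose a Borel polar set $N$ of maximal $\mu$-measure, and let $\mu_p=\mu|_N$. Then $\mu-\mu_p$ charges no polar set. We claim that for every finite measure $\alpha$ with $\alpha(N)=0$,
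\begin{equation}\label{eq:fine}
\cG\alpha(B_t)/\cG\mu_p(B_t)\to0\quad\text{as }t\downarrow0,\quad\text{a.s.\ on }\{B_0\in N\}.
\end{equation}
This is a case of the classical fine limit theorem \cite{Doob}, and it has a short proof. Let $\delta>0$ and $E=\{\cG\alpha>\delta\cG\mu_p\}$. Let $\mu'$ be the restriction of $\mu_p$ to the points that are regular for $E$. The switching identity in (A3) and continuity along paths give
\[
\delta\cG\mu'(x)=\delta\E^{0,x}[e^{-T_E}\cG\mu'(B_{T_E})]\le\E^{0,x}[e^{-T_E}\cG\alpha(B_{T_E})]\le\cG\alpha(x).
\]
So $w=\cG\alpha-\delta\cG\mu'$ is nonnegative and integrable, and $\frac12\Delta w=(w\,dx+\delta\mu')-\alpha$. By Lemma \ref{lem:embed}, Brownian motion started from $\alpha$ can be stopped with law $w\,dx+\delta\mu'$. That motion never visits $N$, so $\mu'=0$. Blumenthal's zero--one law now gives \eqref{eq:fine}.

By \eqref{eq:usigma},
\[
u\ge\cG\mu_p-\cG\nu,\qquad u_\sigma\le\cG\mu_p+\cG(\mu-\mu_p+u_\sigma dx).
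\]
Since $\nu(N)=0$, \eqref{eq:fine} shows that $T_1>0$ a.s.\ on $\{B_0\in N\}$.

Let $T=\lim_nT_n$ and work on $\{T<\infty\}$. By the above, either $T>0$ or $B_0\notin N$. In both cases, a.s., $B_T$ avoids any given polar set, and $u,u_\sigma,v_n$ are continuous along the path at time $T$. Therefore $B_T\in\bigcap_nE_n$, which forces $u(B_T)=0$. If $T>0$, this gives $T\ge\zeta$. If $T=0$, then $B_0$ is a.s.\ regular for $\{u=0\}$ by (A3), so $\zeta=0$.

(c) Apply (b) to the constant time $\sigma=j$, with $\eps=1$ and $v_n=nu$. Call the resulting hitting times $T_n^j$, and take $\zeta_k=\max_{j\le k}(j\wedge T^j_k)$.
\end{proof}

\subsection{Multipliers for partial plans}
A \emph{partial plan} is a pair $Q=(\sigma,F)$ with $\sigma\in\cC$ and $F\in\mathcal F_\sigma$, such that
\[
\nu_Q:=\PP(B_\sigma\in\cdot\,,\ F^c)=h_Q\,\nu\quad\text{for some }h_Q\in L^\infty(\nu).
\]
On $F$ the path is regarded as unfinished. We call $Q$ \emph{feasible} if $h_Q\le1$ and $u_\sigma\le u$. In that case
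\[
\tfrac12\Delta(u-u_\sigma)=(\nu-\nu_Q)-\PP(B_\sigma\in\cdot\,,\ F).
\]
By Lemma \ref{lem:embed}, a feasible plan therefore has a \emph{completion}: an embedding $\tau\ge\sigma$ that equals $\sigma$ off $F$.

\begin{proposition}\label{prop:mult}
Let $X$ and $W\ge0$ be optional processes of the Brownian filtration. Assume that for each $\sigma\in\cC$, the process $X$ is continuous on $[0,\sigma]$, that $\E[\sup_{t\le\sigma}|X_t|+W_\sigma]<\infty$, and that
\begin{equation}\label{eq:W}
\E[W_{T_n};\,T_n\le\sigma]\to0
\end{equation}
for all increasing stopping times $T_n$ with $\lim_nT_n\ge\zeta$. Put $c(Q)=\E[X_\sigma+W_\sigma\one_F]$. Suppose that $c(Q)\ge V\in\R$ for all feasible $Q$.

Then there are $0\le g\in L^1(\nu)$ and a $\sigma$-finite measure $m\ge0$, charging no polar set and with $m(u)<\infty$, such that every partial plan satisfies
\begin{equation}\label{eq:mult}
c(Q)+\nu_Q(g)+m(u_\sigma)\ge V+\nu(g)+m(u).
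\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: separation.} Let $\mathcal V$ be the lattice of quasi-continuous functions with $|v|\le Cu$, modulo polar sets, normed by the least such $C$. The set of triples $(c(Q),h_Q,u_\sigma)$ in $\R\times L^\infty(\nu)\times\mathcal V$ is convex, because plans can be mixed at time $0$. It misses the open convex set
\[
\{(s,h,v);\ s<V,\text{ and }h\le1-\eps,\ v\le(1-\eps)u\text{ for some }\eps>0\}.
\]
The Hahn--Banach theorem gives $a\ge0$ and positive functionals $\Lambda_1,\Lambda_2$, not all zero, with
\begin{equation}\label{eq:HB}
a\,c(Q)+\Lambda_1(h_Q)+\Lambda_2(u_\sigma)\ge aV+\Lambda_1(1)+\Lambda_2(u).
\end{equation}
Testing with $Q=(0,\Omega)$ excludes $a=0$. We normalize $a=1$.

{\bf Step 2: decomposition.} We split both functionals in the manner of Yosida and Hewitt \cite{YH}. For either of them and $v\ge0$, put
\[
\Lambda^a(v)=\inf\{\lim_n\Lambda(v_n);\ 0\le v_n\uparrow v\},
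\]
where the convergence is $\nu$-a.e.\ or q.e.\ respectively. Clearly $\Lambda^a$ is homogeneous and subadditive, and $0\le\Lambda^a\le\Lambda$. It is additive, because $w_n\uparrow v+v'$ implies $w_n\wedge v\uparrow v$ and $(w_n-v)^+\uparrow v'$.

It is also countably additive. Indeed, let $v=\sum_kv^k$ with $v^k\ge0$, and choose sequences $v^k_n\uparrow v^k$ that are $\eps2^{-k}$-optimal. Then $\sum_{k\le n}v^k_n\uparrow v$, so $\Lambda^a(v)\le\sum_k\Lambda^a(v^k)+\eps$.

Hence $\Lambda_1^a(h)=\nu(gh)$ for some $0\le g\in L^1(\nu)$. For $\Lambda_2^a$, apply the Daniell--Stone theorem to the bounded functions $v/u$ on $\{u>0\}$. They include all bounded continuous functions. They also include the indicators of Borel polar sets, which represent zero. We obtain $\Lambda^a_2(v)=m(v)$ with $m$ as in the statement.

Let $\Lambda_i^s=\Lambda_i-\Lambda_i^a\ge0$, and fix $\delta>0$. By the definition of $\Lambda^a_i$ and monotone convergence, there are $0\le f_n\uparrow1$ and $0\le w_n\uparrow u$ such that $\Lambda_1^s(f_n)\le\delta$ and $\Lambda_2^s(w_n)\le\delta$ for all $n$.

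{\bf Step 3: removing the singular parts.} Let $Q=(\sigma,F)$ satisfy $h_Q\le C$ and $u_\sigma\le Cu$. Take $T_n$ from Lemma \ref{lem:local}(b), with $\eps=\delta$ and $v_n=Cw_n$. Define
\[
Q_n=\Big(\sigma\wedge T_n,\ F\cup\{T_n<\sigma\}\cup\{f_n(B_\sigma)<\tfrac12\}\Big).
\]
This is a partial plan, and
\[
h_{Q_n}\le\min\{h_Q,\,2Cf_n\},\qquad u_{\sigma\wedge T_n}\le\min\{u_\sigma,\,(1+\delta)u+Cw_n\}.
\]
Use the first bound in each minimum for $\Lambda^a_i$, and the second for $\Lambda_i^s$. This gives
\[
\Lambda_1(h_{Q_n})+\Lambda_2(u_{\sigma\wedge T_n})\le\nu_Q(g)+m(u_\sigma)+3C\delta+(1+\delta)\Lambda_2^s(u).
\]
Since $\sigma\wedge T_n\to\sigma$, dominated convergence and \eqref{eq:W} give $\limsup_nc(Q_n)\le c(Q)$. Now apply \eqref{eq:HB} to $Q_n$. Its right side is at least $V+\nu(g)+m(u)+\Lambda^s_2(u)$. Letting $n\to\infty$ and then $\delta\to0$ yields \eqref{eq:mult}.
\end{proof}

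\subsection{Proof of Theorem \ref{thm:general}}
We apply Proposition \ref{prop:mult} twice. The first application gives a null cost that dominates $S$ in mean. The second gives the optimizer.

{\bf Step 1: a dominating null cost.} The number $\Gamma=\sup_{\tau\in\cT(\mu,\nu)}\E[\bar S_\tau]$ is finite. Otherwise a countable mixture of embeddings would violate (H1). In particular $\cP_S$ is finite.

If $u_\sigma\le u$, completing $(\sigma,\Omega)$ shows that $\E[\bar S_\sigma]\le\Gamma$. By mixing with the stopping time $0$, we get $\E[\bar S_\sigma]<\infty$ for all $\sigma\in\cC$. Apply Proposition \ref{prop:mult} with $X=-\bar S$, $W=0$ and $V=-\Gamma$, and take $F=\Omega$ in \eqref{eq:mult}. We obtain a measure $m_1$ such that
\begin{equation}\label{eq:Y}
\E[Y_\sigma]\le\Gamma,\qquad\text{where }Y:=\bar S-A^{m_1},
\end{equation}
for all $\sigma\in\cC$. Let $H=\bar S+A^{m_1}$. Let $\overline\cC\supset\cC$ be the class of finite stopping times $\sigma\le\zeta$ with $\E[H_\sigma]<\infty$. Using $\sigma\wedge\zeta_k$ and dominated convergence, we extend \eqref{eq:Y} to $\overline\cC$.

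{\bf Step 2: the price of an unfinished path.} From now on $X=S-A^{m_1}\le Y$. Let $Z^k$ be the Snell envelope of $X_{\cdot\wedge\zeta_k}$, and put $W^k=Z^k-X_{\cdot\wedge\zeta_k}\ge0$. By (A2), for $T\in\overline\cC$ and $F\in\mathcal F_T$,
\begin{equation}\label{eq:snell}
\E[W_T^k;F]=\max\big\{\E[X_{T'}-X_T];\ T\le T'\le T\vee\zeta_k,\ T'=T\text{ off }F\big\}.
\end{equation}
The $W^k$ increase to a process $W$. By \eqref{eq:Y}, $\E[W_T]\le\Gamma+\E[H_T]$.

We check \eqref{eq:W} for every $\sigma\in\overline\cC$. Given $\eps>0$, use \eqref{eq:Y} to choose $\sigma^*\ge\sigma$ in $\overline\cC$ that maximizes $\E[Y_{\sigma^*}]$ to within $\eps$ among such stopping times. Let $F_n=\{T_n\le\sigma\}$ and $T=T_n\wedge\sigma$. Let $T'$ be as in \eqref{eq:snell}, with $F=F_n$. Write
\[
X_{T'}-X_T=(X_{T'\wedge\sigma^*}-X_T)+(X_{T'\vee\sigma^*}-X_{\sigma^*}).
\]
The second bracket vanishes unless $T'>\sigma^*$. In that case $F_n$ occurs, $\sigma^*<\zeta$, and the bracket is at most $Y_{T'}-Y_{\sigma^*}+2\bar S_{\sigma^*}$. Also $\E[Y_{T'\vee\sigma^*}-Y_{\sigma^*}]\le\eps$. Letting $k\to\infty$, we obtain
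\[
\E[W_{T_n};F_n]\le\eps+\E\Big[\sup_{T_n\le t\le\sigma^*}|X_t-X_{T_n}|+2\bar S_{\sigma^*}\one_{\{\sigma^*<\zeta\}};\ F_n\Big].
\]
The events $F_n$ decrease. On their intersection $\lim_nT_n=\sigma=\sigma^*=\zeta$, so there the integrand tends to zero by continuity of $X$. It is bounded by $4H_{\sigma^*}$. This proves \eqref{eq:W}.

{\bf Step 3: the multipliers.} Let $Q=(\sigma,F)$ be feasible, with completion $\tau$. Take $T=\sigma$ and $T'=\sigma\vee(\tau\wedge\zeta_k)$ in \eqref{eq:snell}, and let $k\to\infty$. This gives
\[
\E[X_\sigma+W_\sigma\one_F]\ge\E[X_\tau]\ge\cP_S-m_1(u).
\]
Proposition \ref{prop:mult} now yields $g$ and a measure $m_2$. With $m=(m_1,m_2)$, every partial plan satisfies
\begin{equation}\label{eq:key}
\E\big[S_\sigma-A^m_\sigma+g(B_\sigma)\one_{F^c}+W_\sigma\one_F\big]\ge\cP_S+\nu(g)-m(u).
\end{equation}
This remains true if $h_Q$ is unbounded: add the event $\{h_Q(B_\sigma)>n\}$ to $F$, and let $n\to\infty$.

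{\bf Step 4: a pointwise version of $g$.} We still have to treat stopping times whose law is not absolutely continuous with respect to $\nu$. By (A4) there is a finite measure $\nu'$, equivalent to $\nu$, with bounded potential. For rational $q>0$, let $A^{(q)}$ be the additive functional of $\one_{\{g<q\}}\nu'$, and let $E_q$ be its fine support. By (A4), the set $\bigcup_q(\{g<q\}\setminus E_q)$ is $\nu$-null. Redefine $g=+\infty$ on it.

Let $\sigma\in\mathcal R_m\subset\overline\cC$ satisfy $\E[g(B_\sigma)]<\infty$. Fix $k$ and $\eps>0$. Choose measurably a rational $q$ with $g(B_\sigma)<q<g(B_\sigma)+\eps$. With an independent standard exponential variable $\mathbf e$, set
\[
\sigma_j=\inf\{t\ge\sigma;\ A^{(q)}_t-A^{(q)}_\sigma>\mathbf e/j\}.
\]
Since $B_\sigma\in E_q$, we have $\sigma_j\downarrow\sigma$. Given the path and $\sigma$, the law of $\sigma_j$ on $\R^+$ is at most $j\,dA^{(q)}$. So on $\{\sigma_j<\zeta_k\}$ we have $g(B_{\sigma_j})<q$, and by \eqref{eq:revuz} the law of $B_{\sigma_j}$ is absolutely continuous with respect to $\nu$.

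Apply \eqref{eq:key} to $(\sigma_j\wedge\zeta_k,\{\sigma_j\ge\zeta_k\})$, and let $j\to\infty$:
\[
\E\big[(S-A^m)_{\sigma\wedge\zeta_k}+g(B_\sigma)\big]+\eps+\E[W_{\zeta_k};\,\zeta_k\le\sigma]\ge\cP_S+\nu(g)-m(u).
\]
Let $k\to\infty$, using \eqref{eq:W}, and then let $\eps\to0$. With $\psi=-g$ we get
\[
\E[\psi(B_\sigma)+A^m_\sigma-S_\sigma]\le\nu(\psi)+m(u)-\cP_S.
\]
This is trivial if $\E[g(B_\sigma)]=\infty$, so it holds for all $\sigma\in\mathcal R_m$. On the other hand, for any $(\psi,m)$ and any embedding $\tau$, the left side at $\sigma=\tau$ equals $\nu(\psi)+m(u)-\E[S_\tau]$. This proves \eqref{eq:relaxed} and the characterization of optimal embeddings.

{\bf Step 5: primal attainment.} All embeddings have the same mean, so $\cT(\mu,\nu)$ is closed, hence compact, in the topology of (A1). By \eqref{eq:Y} and (A2), there is a nonrandomized $\sigma_k\in\cC$ that maximizes $\E[Y_\sigma]$ to within $1/k$ among $\sigma\in\cC$ with $\sigma\ge\zeta_k$. For every embedding,
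\[
\E[Y_\tau]=\E[Y_{\tau\wedge\sigma_k}]+\E[Y_{\tau\vee\sigma_k}-Y_{\sigma_k}]\le\E[Y_{\tau\wedge\sigma_k}]+1/k.
\]
The right side is continuous in $\tau$, and it tends to $\E[Y_\tau]$ as $k\to\infty$. Hence $\E[\bar S_\tau]=\E[Y_\tau]+m_1(u)$ is upper semicontinuous. Since $S+\bar S\ge0$, the map $\tau\mapsto\E[S_\tau+\bar S_\tau]$ is lower semicontinuous. Therefore so is $\E[S_\tau]$, and its infimum is attained. \qed

\section{Sharpness and Examples}\label{sec:examples}

\subsection{A Root barrier with no dual optimizer}
The explicit potentials of \cite{CW} involve the mean of $L$ at the time of stopping, while the cost involves only its time integral. This suggests switching $L$ on just before the barrier is hit.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
{\bf Step 1: construction.} Let $\mu$ have density proportional to the ground state $\varphi$ of $O$. Choose a connected finite union of open balls $O'$, with closure in $O$, whose principal eigenvalue satisfies $\lambda'<\gamma$. Let $z$ maximize the first coordinate on $\overline{O'}$. It lies on the boundary of one of these balls, say $V$.

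For small $a>0$ and $n\ge1$, let $K_n$ be the closed ball with centre $z+\frac an e_1$ and radius $\frac a{8n^2}$. Let
\[
V_n=V+\Big(\frac an+\frac a{4n^2}\Big)e_1\subset O.
\]
The $K_n$ are pairwise disjoint and miss $O'$. The ball $V_n$ misses $K_1,\dots,K_{n-1}$, and it contains $K_n$ at distance at least $\frac a{8n^2}$ from its boundary. Define
\[
\sigma_h=\tau_O\wedge\inf\{t\ge0;\ B_t\in K_n\text{ for some }n\le t+h\},\qquad\tau=\sigma_0,
\]
and let $\nu$ be the law of $B_\tau$.

Take smooth functions $0\le f_n\le1$, supported in $K_n$ and equal to $1$ on the concentric ball of half the radius. Put $q_n(t)=\E[f_n(B_t);\,\tau>t]$, which vanishes for $t\ge n$. Let $\bar q_n=q_n(n-)$.

With probability at least $ce^{-\lambda'n}$, the path stays in $O'$ until time $n-1$ and is then near the centre of $V$. From there, the Dirichlet heat kernel of $V_n$ at time $1$ is at least $c\operatorname{dist}(\cdot,\partial V_n)$. Hence
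\[
\bar q_n\ge c\,n^{-2d-2}e^{-\lambda'n}.
\]
Choose $0<\eps_n\le2^{-n}$ such that $\frac12\bar q_n\le q_n\le2\bar q_n$ on $[n-\eps_n,n)$. Let $b_n$ be smooth and nondecreasing, equal to $0$ before $n-\eps_n$ and to $1$ after $n$. Set
\[
L(t,x)=\sum_n\bar q_n^{\,-1}\,b_n(t)f_n(x).
\]
The sum is locally finite in $t$. So $L$ is smooth and nondecreasing in $t$, and $L\le Ce^{\gamma t}$. The cost of $\tau$ is at most $2\sum_n\eps_n\le2$. By Lemma \ref{lem:duality}, $\cD_1=\cP_0<\infty$.

{\bf Step 2: $\tau$ is optimal.} This is Rost's optimality property of barriers \cite{Rost76,GOZ}; we give a direct proof. Let $\tau'\in\cT_O(\mu,\nu)$ have density $\eta'$, and put
\[
v(t)=u_{\tau'\wedge t}-u_{\tau\wedge t}=\int_0^t(\eta'-\eta)\,ds.
\]
This is a difference of bounded Green potentials of finite measures in $O$, so $v(t)\in H^1_0(O)$. Also $\partial_tv$ is bounded. Let $O_t=O\setminus\bigcup_{n\le t}K_n$. On $O\setminus O_t$ we have $u_{\tau\wedge t}=u$, so $v(t)\le0$ there and $v^+(t)\in H^1_0(O_t)$. In $O_t$,
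\[
\tfrac12\Delta v=\nu_{\tau'\wedge t}-\nu_{\tau\wedge t}\ge\eta'-\eta=\partial_tv.
\]
Testing with $v^+$ gives $\frac d{dt}\|v^+\|_2^2\le0$, so $v\le0$. As $u_{\tau'}=u$, the cost of $\tau'$ exceeds that of $\tau$ by $-\iint v\,\partial_tL\ge0$.

{\bf Step 3: shifting the barrier.} Let $0<h<\frac12$. The event $\{\tau_O>h\}$ has probability $e^{-\lambda h}$. Conditionally on it, $B_{h+\cdot}$ is again a Brownian motion with initial law $\mu$, and $\tau-h$ is its stopping time $\sigma_h$. Consequently
\begin{equation}\label{eq:shift}
(\nu,u)=(1-e^{-\lambda h})(\nu_{\tau_O},u_{\tau_O})+e^{-\lambda h}(\nu_{\sigma_h},u_{\sigma_h}),
\end{equation}
and
\[
\E\Big[\int_0^{\sigma_h}L\Big]=e^{\lambda h}\sum_nc_n(h),\qquad c_n(h):=\bar q_n^{\,-1}\int b_n(t-h)q_n(t)\,dt.
\]
Each $c_n$ is nonincreasing, and $c_n'(0)\le-\frac12$. Therefore
\begin{equation}\label{eq:slope}
\frac1h\,\E\Big[\int_0^\tau L-\int_0^{\sigma_h}L\Big]\longrightarrow+\infty\quad\text{as }h\downarrow0.
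\end{equation}

Now take any $\psi\in L^1(\nu)$ and any null cost $m$, possibly zero. By \eqref{eq:shift} and \eqref{eq:revuz},
\[
\E[\psi(B_{\sigma_h})+A^m_{\sigma_h}]=\nu(\psi)+m(u)+O(h).
\]
Together with \eqref{eq:slope} and Step 2, this gives for small $h$
\[
\E\Big[\psi(B_{\sigma_h})+A^m_{\sigma_h}-\int_0^{\sigma_h}L\Big]>\nu(\psi)+m(u)-\cP_0.
\]
Since $\sigma_h\le\tau$, it belongs to $\mathcal R_m$. So the value of $(\psi,m)$ in \eqref{eq:relaxed} is strictly below $\cP_0$. If $m=0$ and $(\psi,J)$ is admissible, the left side is at most $\mu(J(0))$. So the value of $(\psi,J)$ is strictly below $\cP_0$ too.
\end{proof}

We have not arranged for $\nu$ to be absolutely continuous in this example. The sharpness asserted in Theorem \ref{thm:sharp} refers to the class (S0).

\subsection{Limits on the regularity and integrability of the potential}

\begin{remark}\label{rem:unbounded}
Keep $\mu,\nu,\tau$ and $f_n$ as above. Let $b_n$ now rise from $0$ to $1$ during $[n-1,n-\frac12]$, and take $L=\sum_nn^5b_nf_n\le(1+t)^5$. Theorem \ref{thm:main} applies, and $\tau$ is optimal by Step 2.

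With positive probability, at time $n-\frac14$ the path has not been stopped and lies in the ball concentric with $K_n$ of a quarter of its radius. Stopping at once on this event saves a conditional expected cost of at least $cn^5n^{-4}$. Since $\tau$ solves the stopping problem of any optimal $\psi$, it follows that
\[
\sup\psi-\operatorname{ess\,inf}\psi\ge cn\quad\text{for all }n.
\]
Thus no optimal $\psi$ is essentially bounded. For $d=1$, none belongs to $H^1_0(O)$.
\end{remark}

\begin{remark}\label{rem:null}
Null costs cannot be left out of Theorem \ref{thm:general}, even for $S_t=t$. Let $d=1$, let $\mu$ have infinite variance, and let $\nu$ be the law of $B_1$. Then $\zeta=\infty$ and $\tau=1$ is optimal. Suppose that $(\psi,0)$ is a maximizer, and let $\phi$ be the concave envelope of $\psi(x)-x^2$. Comparing $\tau$ with exit times from intervals gives
\[
\phi(x)\le\E^{0,x}[\psi(B_1)-B_1^2]\le\E^{0,x}[\phi(B_1)]
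\]
for $\mu$-a.e.\ $x$. So $\phi$ is finite and affine, and $\psi=x^2+\phi$ a.e. This function is not $\nu$-integrable.
\end{remark}

\appendix
\section{}\label{sec:appendix}

\subsection{Classical facts}
A randomized stopping time is a stopping time of any filtration, satisfying the usual conditions, in which $B$ is a Brownian motion. We identify it with the joint law of $(B,\sigma)$, and we enlarge the probability space when needed. For a Borel set $E$, let $T_E=\inf\{t>0;\ B_t\in E\}$. The set is polar if $T_E=\infty$ a.s.\ from every point. A point is regular for $E$ if $T_E=0$ a.s.\ from that point.

\smallskip\noindent\textbf{(A1) Compactness} \cite{BC,Meyer}. For a fixed initial law, the randomized stopping times with values in $[0,\infty]$ form a compact convex set, and those with $\sigma\le\tau_O$ form a closed subset. The map $\sigma\mapsto\E[Y_\sigma]$ is continuous whenever $Y$ is a measurable functional of the path, is continuous in $t\in[0,\infty]$, and satisfies $\E[\sup|Y|]<\infty$.

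\smallskip\noindent\textbf{(A2) Optimal stopping} \cite{EK,Shiryaev}. Let $Y$ be continuous, adapted to the Brownian filtration, and constant after a finite stopping time, with $\E[\sup|Y|]<\infty$. Its Snell envelope $Z\ge Y$ is a continuous supermartingale of class (D), also in the enlarged filtrations. From any stopping time, $Z$ is a martingale until it next meets $Y$. For the Markovian rewards of Section \ref{sec:estimates}, $J_{\psi,\ell}$ is Borel, and $Z$ is the process $J_{\psi,\ell}(s,B_s)-\int_t^s\ell$ stopped at $\tau_O$.

\smallskip\noindent\textbf{(A3) Potential theory} \cite{BG,Doob}.
\begin{itemize}
\item Superharmonic functions, and the potentials $\cG\alpha$ of finite measures, are finite q.e.\ and a.s.\ continuous along Brownian paths, with the value $+\infty$ allowed at time $0$.
\item If $s_n\ge0$ are uniformly bounded and superharmonic, there is a superharmonic function $0\le s\le\liminf s_n$, with equality q.e.
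\item The points of a Borel set $E$ that are not regular for $E$ form a polar set. For each initial law there are compact sets $K_n\subset E$ with $T_{K_n}\downarrow T_E$ a.s.
\item A compact set $K$ carries a finite equilibrium measure $m$, which satisfies $\cG m(x)=\E^{0,x}[e^{-T_K}]$.
\item If $\alpha$ is carried by the points regular for $E$, then $\cG\alpha(x)=\E^{0,x}[e^{-T_E}\cG\alpha(B_{T_E})]$. This follows from Hunt's switching identity.
\end{itemize}

\smallskip\noindent\textbf{(A4) Additive functionals} \cite[Chapters IV--VI]{BG}, \cite[Chapters 5, 6]{FOT}. Let $m$ be a finite measure whose potential $\cG m$ is bounded. It charges no polar set. It has a positive continuous additive functional $A^m$, defined from every starting point, such that
\[
\E^{0,x}\Big[\int_0^\infty e^{-t}f(B_t)\,dA^m_t\Big]=\cG(fm)(x)\qquad(f\ge0).
\]
The analogous formula holds for the killed motion. The measure $m$ is carried by the \emph{fine support} of $A^m$, the Borel set of points from which a.s.\ $A^m_t>0$ for all $t>0$. Killing by $A^m$ and on leaving $O$ gives the semigroup of the closed form $\frac12\|\nabla f\|_2^2+m(f^2)$ on $H^1_0(O)$, where $f$ is taken quasi-continuous.

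A $\sigma$-finite measure that charges no polar set is a countable sum of such measures, with compact supports. Its additive functional is the corresponding sum. It is continuous on $[0,\sigma]$ whenever it is finite at $\sigma$.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:energy}
Let $O$ be bounded and open. Let $0\le v\le D$ be Borel on $[a,b+\delta]\times O$, with $v(t)\le P_hv(t+h)+Dh$ for $t\in[a,b]$ and $0<h<\delta$. Then $v\in L^2(a,b;H^1_0(O))$, and
\[
\tfrac12\int_a^b\|\nabla v\|_2^2\,dt\le D^2|O|\,\big(1+2(b-a)\big).
\]
\end{lemma}

\begin{proof}
Multiply the hypothesis by $2v(t)$ and integrate over $O$. Since $P_h$ is a positive self-adjoint contraction,
\[
2\langle P_hv(t+h),v(t)\rangle\le\langle P_hv(t),v(t)\rangle+\|v(t+h)\|_2^2.
\]
Hence
\[
\langle v(t)-P_hv(t),v(t)\rangle\le\|v(t+h)\|_2^2-\|v(t)\|_2^2+2D^2|O|h.
\]
Divide by $h$ and integrate over $[a,b]$. By the spectral theorem, as $h\downarrow0$ the quantity $h^{-1}\langle f-P_hf,f\rangle$ increases to $\frac12\|\nabla f\|_2^2$ if $f\in H^1_0(O)$, and to $+\infty$ otherwise.
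\end{proof}

The next lemma is a form of Rost's embedding theorem \cite{Rost71}. We include a proof that works in all dimensions.

\begin{lemma}\label{lem:embed}
Let $\alpha,\beta$ be finite measures on $\R^d$. Suppose that $0\le v\in L^1(\R^d)$ satisfies $\frac12\Delta v=\beta-\alpha$. Then Brownian motion started from $\alpha$ can be stopped with law $\beta$ by a randomized stopping time of finite mean.
\end{lemma}

\begin{proof}
The two masses are equal. We may assume that they equal one and that $v\neq0$. Convolve with a Gaussian of variance $\eps$ to get smooth positive functions $v_\eps,\alpha_\eps,\beta_\eps$. Put $k=\beta_\eps/v_\eps$, so that $(k-\frac12\Delta)v_\eps=\alpha_\eps$.

Start from $\alpha_\eps$ and stop at rate $k(B_t)$. By symmetry, the occupation density is
\[
w(y)=\E^{0,y}\Big[\int_0^\infty e^{-\int_0^tk(B_s)ds}\alpha_\eps(B_t)\,dt\Big].
\]
It\^o's formula and the positivity of $v_\eps$ give $w\le v_\eps$. So the stopping time has mean at most $\int v$. The stopped law has density $kw\le\beta_\eps$ and mass one, hence it equals $\beta_\eps$.

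As $\eps\to0$, the joint laws of $(B,\sigma)$ are tight. For each $t$, the independence of $B_{t+\cdot}-B_t$ from $(B_{\cdot\wedge t},\sigma\wedge t)$ passes to weak limits. Any limit point is therefore a randomized stopping time with the required properties.
\end{proof}

\end{document}
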